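\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\inprod}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}

\title[A short proof of stability for Yamabe minimizers with boundary]{A short proof of quantitative stability for Yamabe minimizers on manifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Borquez, Caju and Van Den Bosch that the deficit of Escobar's functional on a compact manifold with boundary bounds a power of the distance to its minimizers. The proof rests on an elementary lower bound for the deficit that holds for perturbations of any size. This one bound replaces both the analysis of the second variation and the concentration argument for minimizing sequences.
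\end{abstract}

\maketitle

\section{Introduction}

By the work of Yamabe, Trudinger, Aubin and Schoen (see \cite{LP}), every conformal class on a closed manifold of dimension $n\ge3$ contains a metric of constant scalar curvature, found by minimizing the Yamabe quotient. The corresponding stability question is the following: \emph{how far from the minimizers can a function be when its quotient is almost minimal?} On the round sphere, the inequality of Bianchi and Egnell \cite{BE} bounds the squared distance by the deficit. On other manifolds the minimizers are not explicit, and the answer is due to Engelstein, Neumayer and Spolaor.

\begin{theoremA}[\cite{ENS}]
On a closed manifold of dimension $n\ge 3$ which is not conformal to the round sphere, the Yamabe deficit of a nonnegative function is at least $Cd^{2+\gamma}$, where $d$ is its normalized $H^1$ distance to the minimizers, and $C>0$, $\gamma\ge0$ depend only on the Riemannian manifold.
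\end{theoremA}

This note concerns the analogue of Theorem A for the boundary problem of Escobar \cite{Esc92}, in which one seeks a scalar-flat conformal metric whose boundary has constant mean curvature. Throughout, $(M,g)$ is a smooth, compact, connected Riemannian manifold of dimension $n\ge3$ with nonempty boundary $\partial M\subset M$, scalar curvature $R_g$ and boundary mean curvature $h_g$. Integrals are taken with respect to the measures induced by $g$. Set $c_n=\frac{4(n-1)}{n-2}$ and $p=\frac{2(n-1)}{n-2}$, and write $\norm{u}_p$ for the $L^p(\partial M)$ norm of the trace of $u$. Escobar's functional is
\[
Q(u)=\frac{E(u)}{\norm{u}_p^2},\qquad
E(u)=\int_M\big(c_n|\nabla u|^2+R_gu^2\big)+2(n-1)\int_{\partial M}h_gu^2,
\]
with $Q(u)=+\infty$ if the trace vanishes. Its infimum
\begin{equation}\label{eq:inf}
Q(M,\partial M)=\inf\{Q(u): u\in C^1(M),\ u>0\}
\end{equation}
is at most the value $Q(B^n,\partial B^n)$ of the Euclidean unit ball, and it is attained if it is finite and strictly smaller \cite{Esc92}. Let $\cM$ be the set of minimizers in \eqref{eq:inf}, and for $u\neq0$ let
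\[
d(u,\cM)=\frac{\inf_{v\in\cM}\norm{u-v}_{H^1(M)}}{\norm{u}_{H^1(M)}}.
\]
We give a new proof of the following result, which Borquez, Caju and Van Den Bosch established for $R_g\ge0$ in \cite[Theorem 1.1]{BCV}.

\begin{theorem}\label{thm:main}
Suppose that $Q(M,\partial M)<Q(B^n,\partial B^n)$. Suppose also that $R_g\ge0$ or, more generally, that $Q(M,\partial M)>-\infty$. Then there are $C>0$ and $\gamma\ge0$, depending on $(M,g)$, such that
\[
Q(u)-Q(M,\partial M)\ge C\,d(u,\cM)^{2+\gamma}\qquad\text{for all } u\in H^1(M)\setminus\{0\},\ u\ge0 .
\]
\end{theorem}

In the excluded model case, the sharp trace inequality is due to Escobar \cite{Esc88} and its quadratic stability to Ho \cite{Ho}.

The proof in \cite{BCV} passes to a nonlocal functional on a constraint manifold in $H^{1/2}(\partial M)$. It computes the second variation, performs a Lyapunov--Schmidt reduction to its kernel in both Sobolev and H\"older spaces, and obtains coercivity from a spectral gap and the continuity of the second variation. The resulting estimate is then carried back to $M$. Compactness of minimizing sequences is proved separately, using the Brezis--Lieb lemma and an average over partitions of unity.

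We work instead with the deficit $D(u)=E(u)-Q(M,\partial M)\norm{u}_p^2$ on the whole of $H^1(M)$. Our main observation is that the strict inequality in Theorem~\ref{thm:main} gives
\begin{equation}\label{eq:idea}
D(w+r)\ge D(w)+D'(w)r+c_0\norm{r}_{H^1(M)}^2-(\text{a compact quadratic form in } r)
\end{equation}
for \emph{all} $w$ and $r$. Taking for $w$ the weak limit of a minimizing sequence, we get strong convergence at once. Taking $r$ orthogonal to sufficiently many low modes, we can absorb the compact form and get coercivity. It then remains to make $D'(w)$ vanish on the high modes, which is a small perturbation of the identity equation, and to apply the \L ojasiewicz inequality on the low modes. No second variation is computed, and neither its kernel nor the Dirichlet-to-Neumann map enters the argument.

\begin{remark}
If $R_g\ge0$, then $E(u)\ge -C\int_{\partial M}u^2\ge-C'\norm{u}_p^2$, so $Q(M,\partial M)$ is finite. We make no other use of the sign of $R_g$.
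\end{remark}

What we keep from \cite{BCV} is the use of the \L ojasiewicz inequality after a finite-dimensional reduction. This idea goes back to Simon \cite{Simon} and was brought to quantitative stability by Chodosh, Engelstein and Spolaor \cite{CES}. Following \cite{ENS}, it has also been applied to Sobolev inequalities on closed manifolds \cite{NP}, to the Yamabe problem with minimal boundary \cite{LY}, and to the fractional Yamabe problem \cite{AB}, each time through the kernel of the second variation. Reducing to a large space of low modes is a classical alternative; see for instance Amann and Zehnder \cite{AZ}. The pointwise estimate behind \eqref{eq:idea} is related to those used by Brezis and Lieb \cite{BL} and by Figalli and Neumayer \cite{FN}. For us it matters that the nearly sharp constant multiplies the $p$-th power, while the constant in the quadratic term may be arbitrarily large.

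The paper is organized as follows. In Section~\ref{sec:ball} we transfer the trace inequality of the ball to $M$. In Section~\ref{sec:prelim} we prove \eqref{eq:idea} and state the reduction to low modes, whose proof is in Appendix~\ref{app:reduction}. Section~\ref{sec:proof} contains the local and the global stability estimates.

\section{Comparison with the ball}\label{sec:ball}

From now on we abbreviate $Y=Q(M,\partial M)$ and $S=Q(B^n,\partial B^n)$, and we assume $-\infty<Y<S$. Note that $S>0$, since on the ball $E$ is the square of an equivalent $H^1$ norm. The symbols $\norm{\cdot}$, $\inprod{\cdot}{\cdot}$ and $\dist$ refer to $H^1(M)$, with $\norm{u}^2=\int_M(|\nabla u|^2+u^2)$, and the constant $C$ may change from line to line. Approximating $|u|$ by positive $C^1$ functions in \eqref{eq:inf}, we see that
\begin{equation}\label{eq:trace}
Y\norm{u}_p^2\le E(u)\qquad\text{for all }u\in H^1(M),
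\end{equation}
and the same holds on $B^n$ with $S$ in place of $Y$.

The next lemma is well known; a sharper form is in \cite{LZ}. We include its proof, which is Aubin's localization argument \cite{Aubin}.

\begin{lemma}\label{lem:ball}
For every $\kappa>1$ there is $C>0$ such that, for all $r\in H^1(M)$,
\[
S\norm{r}_p^2\le\kappa c_n\int_M|\nabla r|^2+C\int_Mr^2+C\int_{\partial M}r^2 .
\]
\end{lemma}

\begin{proof}
Each point of $M$ has a neighborhood which is diffeomorphic to a relatively open subset of the closed unit ball, with boundary corresponding to boundary, by a map whose differential at that point is an isometry. After shrinking the neighborhood, the map distorts the metric as little as we wish. The inequality \eqref{eq:trace} for the ball therefore gives the lemma for functions supported in that neighborhood.

Cover $M$ by finitely many such neighborhoods and take smooth $\chi_j$ supported in them with $\sum_j\chi_j^2=1$. Apply the inequality to each $\chi_jr$ and add. The lemma follows from
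\[
\norm{r}_p^2\le\sum_j\norm{\chi_jr}_p^2,
\qquad
\sum_j|\nabla(\chi_jr)|^2=|\nabla r|^2+r^2\sum_j|\nabla\chi_j|^2,
\]
where the first relation is the triangle inequality for $r^2=\sum_j\chi_j^2r^2$ in $L^{p/2}(\partial M)$.
\end{proof}

\section{General manifolds: the deficit and its reduction}\label{sec:prelim}

We write $E(u,r)$ for the symmetric bilinear form of $E$. Besides basic facts about Sobolev spaces and compact operators, we use the following four classical results.

\begin{enumerate}
\item[(F1)] \emph{Regularity of solutions} (Cherrier \cite{Cherrier}, together with the strong maximum principle and Hopf's lemma; see also \cite{Esc92}). Let $v\in H^1(M)\setminus\{0\}$ be nonnegative and let $\lambda\in\R$. If $E(v,r)=\lambda\int_{\partial M}v^{p-1}r$ for all $r\in H^1(M)$, then $v$ is smooth and positive on $M$.

\item[(F2)] \emph{The linear Neumann problem} \cite[Chapter 5, Section 7]{Taylor}. Let $m\ge1$ be an integer. For $f,\varphi\in H^m(M)$, define $z\in H^1(M)$ by $\inprod{z}{r}=\int_Mfr+\int_{\partial M}\varphi r$ for all $r\in H^1(M)$. Then $(f,\varphi)\mapsto z$ is bounded from $H^m(M)\times H^m(M)$ to $H^{m+1}(M)$.

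\item[(F3)] \emph{The inverse function theorem} \cite[Section 4.5]{BT}. A real analytic map between open subsets of Banach spaces has a real analytic local inverse near any point where its derivative is invertible.

\item[(F4)] \emph{The \L ojasiewicz inequality} \cite{Loj}. Let $q$ be real analytic on an open set $V\subset\R^N$, with nonempty zero set $Z$. For each compact $V'\subset V$ there are $C,\alpha>0$ such that $\dist(a,Z)^\alpha\le C|q(a)|$ for all $a\in V'$.
\end{enumerate}

\subsection{The deficit functional \texorpdfstring{$D$}{D}}

For $w\in H^1(M)$ we set
\[
D(w)=E(w)-Y\norm{w}_p^2,\qquad
\rho_w=\big(|w|/\norm{w}_p\big)^{p-2}\quad\text{on }\partial M,
\]
with $\rho_w=0$ if $\norm{w}_p=0$. Since $\frac{p}{p-2}=n-1$, we have $\rho_w\in L^{n-1}(\partial M)$. The functional $D$ is continuous, and it is nonnegative by \eqref{eq:trace}. Its directional derivative at any $w$ is the bounded linear functional
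\begin{equation}\label{eq:derivative}
D'(w)r=2E(w,r)-2Y\int_{\partial M}\rho_w\,w\,r,\qquad r\in H^1(M).
\end{equation}
At a zero of $D$ this derivative vanishes. Hence (F1) shows that
\begin{equation}\label{eq:zeros}
\cM=\{v\in H^1(M)\setminus\{0\}: v\ge0,\ D(v)=0\}\subset C^\infty(M).
\end{equation}

The compact quadratic form in \eqref{eq:idea} is a multiple of
\[
K_w(r)=\int_Mr^2+\int_{\partial M}(1+\rho_w)\,r^2 .
\]
Compactness means that, for fixed $w$,
\begin{equation}\label{eq:compact}
r_k\rightharpoonup0\ \text{ in }H^1(M)\quad\Longrightarrow\quad K_w(r_k)\to0 .
\end{equation}
Indeed, $r_k\to0$ in $L^2(M)$ and in $L^2(\partial M)$ by the compact embeddings. Moreover, $\rho_w$ is the sum of a bounded function and a function of arbitrarily small $L^{n-1}$ norm $\varepsilon$, and the latter contributes at most $\varepsilon\norm{r_k}_p^2\le C\varepsilon$ by H\"older's inequality.

\begin{lemma}\label{lem:key}
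There are $c_0,C_0>0$ such that, for all $w,r\in H^1(M)$,
\[
D(w+r)\ge D(w)+D'(w)r+c_0\norm{r}^2-C_0K_w(r).
\]
\end{lemma}

\begin{proof}
Let $Y_+=\max\{Y,0\}$ and fix $\kappa>1$ with $\kappa^2Y_+<S$. We have
\[
D(w+r)-D(w)-D'(w)r=E(r)-Y\cR,\qquad
\cR:=\norm{w+r}_p^2-\norm{w}_p^2-2\int_{\partial M}\rho_wwr,
\]
and $\cR\ge0$ because $\norm{\cdot}_p^2$ is convex. We claim that, with $C=C(p,\kappa)$,
\begin{equation}\label{eq:remainder}
\cR\le\kappa\norm{r}_p^2+C\int_{\partial M}\rho_wr^2 .
\end{equation}
This is clear if $\norm{w}_p=0$. Otherwise we scale $w$ and $r$ so that $\norm{w}_p=1$. There is $C\ge p^2/4$ such that
\[
|1+t|^p\le(1+pt+Ct^2)+\kappa|t|^p\qquad\text{for all }t\in\R .
\]
This holds for large $|t|$ because $\kappa>1$, and for bounded $t$ by Taylor's formula. The expression in parentheses is nonnegative since $C\ge p^2/4$. Put $t=r/w$ and multiply by $|w|^p$; the resulting inequality also holds where $w=0$. Integrating it over $\partial M$, we find
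\[
\norm{w+r}_p^p\le(1+s)+\kappa\norm{r}_p^p,\qquad
s:=\int_{\partial M}\rho_w\,(p\,wr+Cr^2)\ge-1 .
\]
The function $x\mapsto x^{2/p}$ is subadditive and concave on $[0,\infty)$, so
\[
\norm{w+r}_p^2\le(1+s)^{2/p}+\kappa^{2/p}\norm{r}_p^2\le1+\frac2p\,s+\kappa\norm{r}_p^2 ,
\]
which gives \eqref{eq:remainder}.

Finally, $E(r)\ge c_n\norm{r}^2-CK_w(r)$, while \eqref{eq:remainder} and Lemma~\ref{lem:ball} yield
\[
Y\cR\le Y_+\cR\le\frac{\kappa^2Y_+}{S}\,c_n\norm{r}^2+CK_w(r).
\]
The lemma follows with $c_0=c_n(1-\kappa^2Y_+/S)$.
\end{proof}

\subsection{Low modes near a minimizer}

The next lemma compares $u$ with a regular function that has the same low modes and depends analytically on them.

\begin{lemma}[Reduction to low modes]\label{lem:reduction}
Let $v\in\cM$. There are a finite-dimensional subspace $F\subset H^1(M)$ with orthogonal projection $\pi$, an open ball $V\subset F$ centered at $\pi v$, and a Lipschitz map $V\ni a\mapsto w_a\in H^1(M)$ with $w_{\pi v}=v$, such that the following hold.
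\begin{enumerate}
\item Each $w_a$ is positive and $C^1$, and $q(a):=D(w_a)$ is real analytic on $V$.
\item For every $u\in H^1(M)$ with $a:=\pi u\in V$,
\begin{equation}\label{eq:split}
D(u)\ge q(a)+\frac{c_0}{2}\norm{u-w_a}^2 .
\end{equation}
\end{enumerate}
\end{lemma}

The function $w_a$ is chosen so that $\pi w_a=a$ and $D'(w_a)$ vanishes on $\ker\pi$. Then \eqref{eq:split} is Lemma~\ref{lem:key} with the compact term absorbed. The complete proof is in Appendix~\ref{app:reduction}.

\section{General manifolds: proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Stability near a minimizer}

\begin{proposition}[Local stability]\label{prop:local}
For every $v\in\cM$ there are $\delta,C>0$ and $\theta\ge2$ such that
\[
\dist(u,\cM)^\theta\le C\,D(u)\qquad\text{whenever }\norm{u-v}\le\delta .
\]
\end{proposition}

\begin{proof}
In the notation of Lemma~\ref{lem:reduction}, let $Z\subset V$ be the zero set of $q$. It contains $\pi v$, and $w_b\in\cM$ for every $b\in Z$. Choose $\delta$ smaller than the radius of $V$ and such that $D(u)\le1$ whenever $\norm{u-v}\le\delta$. For such $u$, the point $a=\pi u$ lies in the closed ball $V'\subset V$ of radius $\delta$ about $\pi v$. Using in turn the Lipschitz bound, (F4) on $V'$, and \eqref{eq:split} together with $q\ge0$, we obtain
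\begin{align*}
\dist(u,\cM)&\le\norm{u-w_a}+C\dist(a,Z)\\
&\le\norm{u-w_a}+Cq(a)^{1/\alpha}
\le CD(u)^{1/2}+CD(u)^{1/\alpha}.
\end{align*}
As $D(u)\le1$, the proposition holds with $\theta=\max\{2,\alpha\}$.
\end{proof}

\subsection{Compactness and the global estimate}

Lemma~\ref{lem:key} does not require $r$ to be small, so it also applies along weakly convergent sequences.

\begin{lemma}\label{lem:compactness}
If $u_k\ge0$, $\norm{u_k}=1$ and $D(u_k)\to0$, then a subsequence of $(u_k)$ converges in $H^1(M)$ to an element of $\cM$.
\end{lemma}

\begin{proof}
Along a subsequence, $u_k\rightharpoonup v\ge0$. Lemma~\ref{lem:key} with $w=v$ and $r=u_k-v$, combined with \eqref{eq:compact}, gives
\[
D(u_k)\ge D(v)+c_0\norm{u_k-v}^2+o(1).
\]
Since $D(v)\ge0$, it follows that $D(v)=0$ and $u_k\to v$ strongly. Thus $\norm{v}=1$, and $v\in\cM$ by \eqref{eq:zeros}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
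Lemma~\ref{lem:compactness}, applied to a minimizing sequence for \eqref{eq:inf} normalized in $H^1(M)$, shows that $\cM$ is nonempty. As $\cM$ is invariant under multiplication by positive constants, $\dist(u,\cM)\le\norm{u}$ for all $u$. We claim that for some integer $k\ge2$,
\begin{equation}\label{eq:global}
\dist(u,\cM)^k\le k\,D(u)\qquad\text{for all }u\ge0\text{ with }\norm{u}=1 .
\end{equation}
Otherwise, for each $k\ge2$ there is $u_k\ge0$ with $\norm{u_k}=1$ and
\[
k\,D(u_k)<\dist(u_k,\cM)^k\le1 .
\]
By Lemma~\ref{lem:compactness}, a subsequence converges to some $v\in\cM$. For large $k$ in this subsequence, Proposition~\ref{prop:local} gives
\[
\dist(u_k,\cM)^k\le\dist(u_k,\cM)^\theta\le C\,D(u_k)\le k\,D(u_k),
\]
a contradiction. This proves \eqref{eq:global}.

The inequality in the theorem is invariant under scaling of $u$ and is trivial if $\norm{u}_p=0$. We may therefore assume that $\norm{u}=1$ and $0<\norm{u}_p\le C_{\mathrm{tr}}$, where $C_{\mathrm{tr}}$ is the norm of the trace map $H^1(M)\to L^p(\partial M)$. Then
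\[
Q(u)-Y=\frac{D(u)}{\norm{u}_p^2}\ge\frac{d(u,\cM)^k}{k\,C_{\mathrm{tr}}^2},
\]
which is the assertion with $\gamma=k-2$.
\end{proof}

\appendix

\section{Details on the reduction to low modes}\label{app:reduction}

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
We work in the Hilbert space $X=H^n(M)$. Since $n>\frac n2+1$, it embeds in $C^1(M)$ and multiplication is continuous on it. By \eqref{eq:zeros}, the positive function $v$ is smooth.

\smallskip
\noindent\textbf{Analyticity.}
For each $s\in\R$, the binomial series $(v+r)^s=v^s\sum_{j\ge0}\binom sj(r/v)^j$ converges in $X$ when $\norm{r}_X$ is small. Hence there is an open ball $U\subset X$ about $v$ on which $w>0$, $\rho_w\le2\rho_v$, and the maps $w\mapsto w^p$ and $w\mapsto w^{p-1}$ are analytic with values in $X$. In particular $w\mapsto\norm{w}_p$ and $D$ are analytic on $U$.

For $w\in U$, define $A(w)\in H^1(M)$ by
\[
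D'(w)r=2c_n\inprod{w+A(w)}{r}\qquad\text{for all }r\in H^1(M).
\]
By \eqref{eq:derivative}, this means that
\[
c_n\inprod{A(w)}{r}=\int_M(R_g-c_n)\,wr+\int_{\partial M}\Big(2(n-1)h_gw-Y\norm{w}_p^{2-p}w^{p-1}\Big)r .
\]
Extending $h_g$ smoothly to $M$ and applying (F2) with $m=n$, we see that $A$ is analytic from $U$ to $H^{n+1}(M)$. By Rellich's theorem, $A'(v)$ is thus a compact operator on $X$.

\smallskip
\noindent\textbf{Choice of the modes.}
The inclusion $\iota:X\to H^1(M)$ is compact and has dense range. The spectral theorem for $\iota^*\iota$ therefore provides $e_1,e_2,\ldots\in X$ which form an orthogonal basis of both $X$ and $H^1(M)$. Let $\pi_N$ be the projection onto the first $N$ elements of this basis; it is orthogonal in both spaces. As $N\to\infty$,
\[
\norm{(I-\pi_N)A'(v)}_{X\to X}\to0,
\qquad
\sup\{K_v(r):\norm{r}=1,\ \pi_Nr=0\}\to0 .
\]
The first limit holds because $A'(v)$ is compact. The second follows from \eqref{eq:compact}, since unit vectors $r_N\in H^1(M)$ with $\pi_Nr_N=0$ tend weakly to zero. Fix $N$ such that the first quantity is less than $1$ and the second is less than $c_0/(4C_0)$. Set $\pi=\pi_N$ and $F=\operatorname{span}\{e_1,\dots,e_N\}$.

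\smallskip
\noindent\textbf{The inverse function theorem.}
Consider the analytic map $\Phi:U\to X$ given by
\[
\Phi(w)=w+(I-\pi)A(w)=\pi w+(I-\pi)\big(w+A(w)\big).
\]
We have $\Phi(v)=\pi v$ because $D'(v)=0$, and $\Phi'(v)$ is invertible because $\norm{\Phi'(v)-I}_{X\to X}<1$. By (F3), $w_a:=\Phi^{-1}(a)\in U$ is defined, analytic and Lipschitz for $a$ in a small ball $V\subset F$ about $\pi v$, and $w_{\pi v}=v$. This proves (1).

\smallskip
\noindent\textbf{Coercivity.}
The two components of the equation $\Phi(w_a)=a$ state that $\pi w_a=a$ and $w_a+A(w_a)\in F$. If $u\in H^1(M)$ and $\pi u=a$, then $r=u-w_a$ satisfies $\pi r=0$, and so $D'(w_a)r=0$. By the choice of $U$ and $N$,
\[
C_0K_{w_a}(r)\le2C_0K_v(r)\le\frac{c_0}2\norm{r}^2 .
\]
Lemma~\ref{lem:key} with $w=w_a$ now gives \eqref{eq:split}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} A.~S. Aiken and B.~Borquez, \emph{Quantitative stability for fractional Yamabe minimizers}, preprint (2026), arXiv:2609.00324.

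\bibitem{AZ} H.~Amann and E.~Zehnder, \emph{Nontrivial solutions for a class of nonresonance problems and applications to nonlinear differential equations}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{7} (1980), 539--603.

\bibitem{Aubin} T.~Aubin, \emph{Probl\`emes isop\'erim\'etriques et espaces de Sobolev}, J. Differential Geom. \textbf{11} (1976), 573--598.

\bibitem{BE} G.~Bianchi and H.~Egnell, \emph{A note on the Sobolev inequality}, J. Funct. Anal. \textbf{100} (1991), 18--24.

\bibitem{BCV} B.~Borquez, R.~Caju and H.~Van Den Bosch, \emph{Quantitative stability for Yamabe minimizers on manifolds with boundary}, J. Lond. Math. Soc. (2) \textbf{113} (2026), no.~2, Paper No. e70464. We refer to the version arXiv:2503.09801.

\bibitem{BL} H.~Brezis and E.~Lieb, \emph{A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. \textbf{88} (1983), 486--490.

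\bibitem{BT} B.~Buffoni and J.~Toland, \emph{Analytic theory of global bifurcation}, Princeton University Press, 2003.

\bibitem{Cherrier} P.~Cherrier, \emph{Probl\`emes de Neumann non lin\'eaires sur les vari\'et\'es riemanniennes}, J. Funct. Anal. \textbf{57} (1984), 154--206.

\bibitem{CES} O.~Chodosh, M.~Engelstein and L.~Spolaor, \emph{The Riemannian quantitative isoperimetric inequality}, J. Eur. Math. Soc. \textbf{25} (2023), 1711--1741.

\bibitem{ENS} M.~Engelstein, R.~Neumayer and L.~Spolaor, \emph{Quantitative stability for minimizing Yamabe metrics}, Trans. Amer. Math. Soc. Ser. B \textbf{9} (2022), 395--414.

\bibitem{Esc88} J.~F. Escobar, \emph{Sharp constant in a Sobolev trace inequality}, Indiana Univ. Math. J. \textbf{37} (1988), 687--698.

\bibitem{Esc92} J.~F. Escobar, \emph{Conformal deformation of a Riemannian metric to a scalar flat metric with constant mean curvature on the boundary}, Ann. of Math. (2) \textbf{136} (1992), 1--50.

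\bibitem{FN} A.~Figalli and R.~Neumayer, \emph{Gradient stability for the Sobolev inequality: the case $p\ge2$}, J. Eur. Math. Soc. \textbf{21} (2019), 319--354.

\bibitem{Ho} P.~T. Ho, \emph{A note on the Sobolev trace inequality}, Proc. Amer. Math. Soc. \textbf{150} (2022), 1257--1267.

\bibitem{LP} J.~M. Lee and T.~H. Parker, \emph{The Yamabe problem}, Bull. Amer. Math. Soc. (N.S.) \textbf{17} (1987), 37--91.

\bibitem{LZ} Y.~Y. Li and M.~Zhu, \emph{Sharp Sobolev trace inequalities on Riemannian manifolds with boundaries}, Comm. Pure Appl. Math. \textbf{50} (1997), 449--487.

\bibitem{LY} R.~Lin and B.~Yu, \emph{Quantitative stability for minimizing Yamabe metrics with minimal boundary}, preprint (2026), arXiv:2605.17191.

\bibitem{Loj} S.~\L ojasiewicz, \emph{Sur le probl\`eme de la division}, Studia Math. \textbf{18} (1959), 87--136.

\bibitem{NP} F.~Nobili and D.~Parise, \emph{Quantitative stability of Sobolev inequalities on compact Riemannian manifolds}, arXiv:2405.15966.

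\bibitem{Simon} L.~Simon, \emph{Asymptotics for a class of non-linear evolution equations, with applications to geometric problems}, Ann. of Math. (2) \textbf{118} (1983), 525--571.

\bibitem{Taylor} M.~E. Taylor, \emph{Partial differential equations I. Basic theory}, 2nd ed., Springer, 2011.

\end{thebibliography}

\end{document}
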